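\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Intersections of hyperbolic crosses]{Pointwise divergence of Fourier series over intersections of hyperbolic crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the multi-parameter form of the hyperbolic cross maximal inequality. Let two hyperbolic crosses expand independently, and suppose that their exponent vectors stay linearly independent after the deletion of any one coordinate. Then there is a continuous function whose Fourier series, summed over the intersections of the crosses, diverges almost everywhere. This persists for arbitrarily smooth cut-offs, and in particular for hyperbolic Riesz means of every order in dimension three. For Haar series, we show that all other families of crosses reduce to the one-parameter case, and that $\sqrt{\log N}$ is the exact growth of the maximal operator over $N$ scales in the basic example.
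\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the almost everywhere summability of multiple Fourier series over hyperbolic crosses, when several crosses are allowed to grow at unrelated rates. For rectangular partial sums, independent parameters destroy convergence, by a theorem of Fefferman \cite{Fef}. However, a smooth cut-off restores it, since the strong maximal function then controls the means. We show that for hyperbolic crosses no amount of smoothing helps.

An \emph{exponent} is a non-zero vector $\alpha\in[0,\infty)^d$. We write $\abs{\alpha}:=\sum_i\alpha_i$ and $\xi^\alpha:=\prod_i\abs{\xi_i}^{\alpha_i}$, with $0^0:=1$, so that the associated hyperbolic crosses are the sets $\{\xi^\alpha\leq R\}$. Two exponents are called \emph{adjacent} if they become linearly dependent after the deletion of a suitable coordinate. Any two exponents are adjacent if $d\leq 2$, while a generic pair is non-adjacent if $d\geq3$.

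Fix exponents $\alpha^1,\ldots,\alpha^m$ and a bounded Borel function $\Phi$ on $[0,\infty)^m$ with
\begin{equation}\label{eq:Phi}
  \lim_{y\to0}\Phi(y)=1,\qquad\lim_{\abs{y}\to\infty}\Phi(y)=0.
\end{equation}
For $R\in(0,\infty)^m$, let
\begin{equation*}
  \Phi_R(\xi):=\Phi\Big(\frac{\xi^{\alpha^1}}{R_1},\ldots,\frac{\xi^{\alpha^m}}{R_m}\Big),
\end{equation*}
and let $S_R$ and $T_R$ be the Fourier multipliers with this symbol on $L^2(\T^d)$ and $L^2(\R^d)$, respectively. If $\Phi=1_{[0,1]^m}$, then $S_R$ is the partial sum over an intersection of $m$ crosses. We prove the following:

\begin{theorem}\label{thm:main}
Suppose that two of the exponents $\alpha^1,\ldots,\alpha^m$ are non-adjacent. Then there is a sequence $R(\nu)$ with $\min_\ell R_\ell(\nu)\to\infty$ such that
\begin{equation*}
  \limsup_{\nu\to\infty}\abs{S_{R(\nu)}f(x)}=\infty\qquad\text{for a.e. }x\in\T^d,
\end{equation*}
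for all $f$ in a residual subset of $C(\T^d)$. The same divergence holds on $\R^d$ for $T_{R(\nu)}$ and some continuous, rapidly decreasing function. Neither $\sup_R\abs{S_Rf}$ nor $\sup_R\abs{T_Rf}$ satisfies a weak type $(p,p)$ estimate for any $p\in[1,\infty)$.
\end{theorem}

For instance, the theorem applies to the means with symbols
\begin{equation*}
  \Big(1-\Big(\frac{\xi_1^2}{R_1}+\frac{\xi_2^2}{R_2}\Big)\xi_3^2\Big)_+^\lambda
  \qquad\text{and}\qquad
  \Big(1-\frac{\xi_1^2\xi_2^2}{R_1}\Big)_+^\lambda\Big(1-\frac{\xi_3^2\xi_4^2}{R_2}\Big)_+^\lambda
\end{equation*}
in dimensions three and four, however large the order $\lambda$ is. In these examples, $R_1/R_2$ may be confined to a range that widens arbitrarily slowly; see Remark~\ref{rem:aperture}. For Haar series, Theorem~\ref{thm:Haar} shows that non-adjacency is the only obstruction caused by the additional parameters.

Norm estimates for the planar hyperbolic Riesz means go back to El-Kohen \cite{EK} and Carbery \cite{Car}; see \cite{DTU} for the role of hyperbolic crosses in approximation theory. Dappa and Trebels \cite{DT} asked whether these means converge almost everywhere when their order is large. The corresponding maximal inequality was posed as a problem by Seeger and Wright \cite{SW}, and again in \cite[Problem 11]{GOPSS}. Saari and Thiele \cite{ST} proved a truncated version of it for Lipschitz linearizing functions. They also suggested looking for a counterexample along the lines of Karagulyan's theorem on directional Hilbert transforms \cite{Kar}, and pointed out a geometric obstacle to doing so. Unbounded maximal operators generated by specially designed Mikhlin and Marcinkiewicz multipliers are known from \cite{CGHS,Hon}.

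We stress that the questions in \cite{DT,SW} concern a single cross, and that we do not answer them. We settle their multi-parameter form for non-adjacent exponents, of which we know no earlier treatment. For adjacent exponents we only obtain a reduction to a single cross.

The proof starts from the tree construction of Nikishin and Ul'yanov \cite{NU}, in the form used in \cite{Kar}. There, each term of a sum is placed before or after its predecessor in the order of summation, according to the sign of the predecessor. This amounts to a binary search for a partial sum that collects exactly the positive terms. The construction cannot be applied directly to crosses: a term that depends on the whole sign of another term must have higher frequency in every variable, and then it comes later in every monotone order.

We get around this by writing each sign as a product of two factors, which depend on complementary groups of variables. The first factor is read only by the later terms, and the second only by the earlier ones. This produces two binary searches running in opposite directions, one for each cross. Their outcomes jointly select the terms in which both factors are positive.

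\medskip

The paper is organized as follows. In Section~\ref{sec:around} we state the result for Haar series and treat adjacent exponents; that argument is not needed later. The next two sections construct the counterexample for Haar series. We then transfer it to Fourier multipliers and complete the proof of Theorem~\ref{thm:main}. The last section determines the rate of growth.

\section{Around the main theorem}\label{sec:around}

We identify $\T^d$ with $[0,1)^d$ and let $\N:=\{0,1,2,\ldots\}$. For $a\in\N$, let $\Exp^i_a$ denote averaging in $x_i$ over the dyadic intervals of length $2^{-a}$, and let $\Exp^i_a:=0$ for $a<0$. Put
\begin{equation*}
  \Delta^i_a:=\Exp^i_a-\Exp^i_{a-1},\qquad
  \Delta_j:=\Delta^1_{j_1}\cdots\Delta^d_{j_d}\quad(j\in\N^d),\qquad
  M^ih:=\sup_a\Exp^i_a\abs{h}.
\end{equation*}
The $\Delta_j$ are mutually orthogonal projections on $L^2$. The Haar analogue of $S_R$ is
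\begin{equation*}
  H_sf:=\sum_{\substack{j\in\N^d\\ \alpha^\ell\cdot j\leq s_\ell\ \forall\ell}}\Delta_jf,\qquad s\in\R^m.
\end{equation*}
Let $\mathscr{D}_N$ be the space of functions that are constant on the dyadic cubes of side $2^{-N}$. For such functions, we define
\begin{equation*}
  H^*f:=\sup_{s\in\R^m}\abs{H_sf},\qquad
  H^*_\alpha f:=\sup_{\sigma\in\R}\Big|\sum_{\alpha\cdot j\leq\sigma}\Delta_jf\Big|.
\end{equation*}
Let $C_p(N)$ be the best constant in $\Norm{H^*f}{p}\leq C\Norm{f}{p}$ for $f\in\mathscr{D}_N$.

\begin{theorem}\label{thm:Haar}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item If the exponents are pairwise adjacent, then $\sup_NC_p(N)<\infty$ if and only if each $H^*_{\alpha^\ell}$ is bounded on $L^p$.
\item If two of the exponents are non-adjacent, then $C_p(N)\gtrsim\sqrt{\log N}$. Moreover, there are a continuous function $f$ and a sequence $s(\nu)$ with $\min_\ell s_\ell(\nu)\to\infty$ such that $\limsup_\nu\abs{H_{s(\nu)}f}=\infty$ almost everywhere.
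\item For $m=2$, $\alpha^1=(1,0,1)$ and $\alpha^2=(0,1,1)$, we have $C_p(N)\asymp\sqrt{\log N}$ for $N\geq2$.
\end{enumerate}
\end{theorem}

The implied constants depend only on $p$ and the exponents. Taking all but one of the $s_\ell$ large, we see that $H^*_{\alpha^\ell}f\leq H^*f$. Hence part (1) follows from Doob's inequality and the next estimate.

\begin{proposition}
If the exponents are pairwise adjacent, then for all $f\in\mathscr{D}_N$,
\begin{equation*}
  H^*f\leq 2^{m^2+d}\sum_{\ell=1}^m M^1\cdots M^d\big(H^*_{\alpha^\ell}f\big).
\end{equation*}
\end{proposition}

\begin{proof}
Fix $s$, and let $\Gamma_\ell:=\{j\in\N^d:\alpha^\ell\cdot j\leq s_\ell\}$. Given $k\neq\ell$, let $i$ be a coordinate whose deletion makes $\alpha^k$ and $\alpha^\ell$ dependent. We claim that $\N^d$ splits into two sets $\{j_i<\theta\}$ and $\{j_i\geq\theta\}$, one of them possibly empty, on each of which $\Gamma_k$ and $\Gamma_\ell$ are nested.

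If one of the two exponents is supported on the coordinate $i$, its set $\Gamma$ is itself of the form $\{j_i<\theta\}$, and the claim is clear. Otherwise, $\alpha^k-c\alpha^\ell$ is supported on this coordinate for some $c>0$. Then
\begin{equation*}
  (\alpha^k\cdot j-s_k)-c(\alpha^\ell\cdot j-s_\ell)
\end{equation*}
is an affine function of $j_i$ alone. Where it is non-negative, $j\in\Gamma_k$ implies $j\in\Gamma_\ell$. Where it is negative, the converse holds. This proves the claim.

The common refinement of these splittings consists of at most $2^{m^2}$ boxes $Q$. On each of them, the sets $\Gamma_\ell\cap Q$ are totally ordered by inclusion. Let $\Gamma_{\ell(Q)}\cap Q$ be the smallest one. Then
\begin{equation*}
  H_sf=\sum_Q\Big(\sum_{j\in Q}\Delta_j\Big)\sum_{j\in\Gamma_{\ell(Q)}}\Delta_jf.
\end{equation*}
On $\mathscr{D}_N$, the operator in parentheses is a product over $i$ of differences $\Exp^i_b-\Exp^i_a$. It is therefore dominated by $2^dM^1\cdots M^d$.
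\end{proof}

\section{The choice of scales}

From now on, $\alpha:=\alpha^1$ and $\beta:=\alpha^2$ are non-adjacent. This assumption is used only through the following lemma.

\begin{lemma}\label{lem:linear}
Possibly after interchanging $\alpha$ and $\beta$, there are a partition of $\{1,\ldots,d\}$ into non-empty sets $X$ and $Y$, and vectors $w,e,e'\in\R^d$, such that
\begin{enumerate}
\item $\alpha\cdot w=\beta\cdot w=0$, with $w_i>0$ for $i\in X$ and $w_i<0$ for $i\in Y$;
\item $e$ is supported in $X$, with $\alpha\cdot e=0$ and $\beta\cdot e=1$;
\item $e'$ is supported in $Y$, with $\alpha\cdot e'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_i:=(\alpha_i,\beta_i)\in[0,\infty)^2$. By assumption, any $d-1$ of these vectors span $\R^2$, so each $c_i$ is a linear combination of the others. Thus the space $\{w:\sum_iw_ic_i=0\}$ lies in no coordinate hyperplane, and it contains a vector $w$ without zero entries. Let $X$ and $Y$ be the sets where $w$ is positive and negative. Then
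\begin{equation*}
  c:=\sum_{i\in X}w_ic_i=\sum_{i\in Y}\abs{w_i}c_i.
\end{equation*}
Since the $c_i$ have non-negative entries and do not all vanish, we have $c\neq0$.

If neither $\{c_i\}_{i\in X}$ nor $\{c_i\}_{i\in Y}$ spanned $\R^2$, every $c_i$ would be a multiple of $c$, which is impossible. Replacing $w$ by $-w$ if necessary, we may assume that $\{c_i\}_{i\in X}$ spans $\R^2$. This gives $e$. Finally, $c_i\neq0$ for some $i\in Y$. After a possible interchange, made before choosing $e$, we have $\alpha_i>0$, and this gives $e'$.
\end{proof}

Let $B$ be a large integer and $n\geq1$. For integers $1\leq k\leq n$ and $\abs{u},\abs{v}<2^n$, we define $j(k,u,v)\in\Z^d$ by taking integer parts of the coordinates of
\begin{equation}\label{eq:scales}
  B^4n4^n(1,\ldots,1)+B^34^nk\,w+B^22^nv\,e+Bu\,e'.
\end{equation}
We think of $k$ as time, and of $u$ and $v$ as positions relative to the two crosses. For $i\in X$, the coordinate $j_i$ does not depend on $u$, and we write it as $j_i(k,v)$. For $i\in Y$, it does not depend on $v$, and we write it as $j_i(k,u)$.

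\begin{lemma}\label{lem:scales}
If $B$ is large enough, independently of $n$, then the following hold.
\begin{enumerate}
\item All coordinates of $j(k,u,v)$ lie between $1$ and $N_n:=2B^4n4^n$.
\item If $k<k'$, then for all $u,u',v,v'$,
\begin{equation*}
  j_i(k,v)<j_i(k',v')\quad(i\in X),\qquad j_i(k,u)>j_i(k',u')\quad(i\in Y).
\end{equation*}
\item There are increasing sequences $\sigma(u')$ and $\tau(v')$, indexed by $\abs{u'},\abs{v'}<2^n$, such that
\begin{equation*}
\begin{split}
  \operatorname{sgn}\big(\alpha\cdot j(k,u,v)-\sigma(u')\big)&=\operatorname{sgn}(u-u')\qquad\text{if }u\neq u',\\
  \operatorname{sgn}\big(\beta\cdot j(k,u,v)-\tau(v')\big)&=\operatorname{sgn}(v-v')\qquad\text{if }v\neq v'.
\end{split}
\end{equation*}
Moreover, $\sigma(u')\notin\alpha\cdot\N^d$ and $\tau(v')\notin\beta\cdot\N^d$, and all these numbers exceed $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
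Every coordinate of the last three terms of \eqref{eq:scales} is $O(B^3n4^n)$, which gives (1). Every coordinate of the last two terms is $O(B^24^n)$, while increasing $k$ by one changes the $i$th coordinate by $B^34^nw_i$. This gives (2).

By Lemma~\ref{lem:linear},
\begin{equation*}
\begin{split}
  \alpha\cdot j(k,u,v)&=B^4n4^n\abs{\alpha}+Bu+O(1),\\
  \beta\cdot j(k,u,v)&=B^4n4^n\abs{\beta}+B^22^nv+O(B2^n),
\end{split}
\end{equation*}
with constants independent of $B$ and $n$. Hence (3) holds with
\begin{equation*}
  \sigma(u'):=B^4n4^n\abs{\alpha}+Bu'+\eta,\qquad
  \tau(v'):=B^4n4^n\abs{\beta}+B^22^nv'+\eta,
\end{equation*}
for all but countably many $\eta\in(0,1)$.
\end{proof}

We fix such a $B$ and let $\Sigma_n$ be the finite set of all parameters
\begin{equation*}
  s=(\sigma(u'),\tau(v'),s_3,\ldots,s_m),\qquad\abs{u'},\abs{v'}<2^n,
\end{equation*}
where $s_\ell:=N_n\abs{\alpha^\ell}+n$ for $\ell\geq3$. The conditions with $\ell\geq3$ impose no restriction on functions in $\mathscr{D}_{N_n}$. Note that
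\begin{equation}\label{eq:generic}
  \alpha^\ell\cdot j\neq s_\ell\qquad\text{for all }s\in\Sigma_n,\ j\in\{0,\ldots,N_n\}^d,\ 1\leq\ell\leq m.
\end{equation}

\section{Two searches in opposite directions}

Let $r_a(t)\in\{-1,1\}$ be the Rademacher function given by the $a$th binary digit of $t$. Suppose that $j_i\geq1$ for all $i$, and that $h$ depends only on the digits of each $x_i$ before the place $j_i$. Then
\begin{equation}\label{eq:type}
  h\prod_{i=1}^dr_{j_i}(x_i)\quad\text{belongs to the range of }\Delta_j.
\end{equation}
The following proposition is the core of the paper.

\begin{proposition}\label{prop:core}
For each $n$, there is a function $f\in\mathscr{D}_{N_n}$, distributed as the sum of $n$ independent random signs, such that
\begin{equation*}
  \Big|\Big\{\max_{s\in\Sigma_n}\abs{H_sf}\geq\frac n8\Big\}\Big|\geq1-e^{-n/32}.
\end{equation*}
\end{proposition}

\begin{proof}
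The first search runs forward in time and uses the variables in $X$. For $k=1,\ldots,n$, we define recursively
\begin{equation*}
  v_k:=\sum_{l<k}\eps_l2^{n-l},\qquad \eps_k:=\prod_{i\in X}r_{j_i(k,v_k)}(x_i).
\end{equation*}
The second search runs backward and uses the variables in $Y$. For $k=n,\ldots,1$, we define
\begin{equation*}
  u_k:=\sum_{l>k}\delta_l2^{l-1},\qquad \delta_k:=\prod_{i\in Y}r_{j_i(k,u_k)}(x_i).
\end{equation*}
The outcomes of the searches are
\begin{equation*}
  v_*:=\sum_{l=1}^n\eps_l2^{n-l},\qquad u_*:=\sum_{l=1}^n\delta_l2^{l-1}.
\end{equation*}
All these integers have modulus less than $2^n$. In the sum for $v_*-v_k$, the term with $l=k$ is larger in modulus than all the others together, and the same is true of $u_*-u_k$. Hence
\begin{equation}\label{eq:search}
  \operatorname{sgn}(v_*-v_k)=\eps_k,\qquad\operatorname{sgn}(u_*-u_k)=\delta_k.
\end{equation}

By Lemma~\ref{lem:scales}(2), the signs $\eps_1,\ldots,\eps_{k-1}$ depend only on the digits of $x_i$, $i\in X$, before the place $\min_vj_i(k,v)$. Given these digits, $v_k$ is known, and $\eps_k$ is a product of digits not yet revealed. Thus the $\eps_k$ are independent symmetric signs. In the same way, $\delta_{k+1},\ldots,\delta_n$ depend only on the digits of $x_i$, $i\in Y$, before the place $\min_uj_i(k,u)$, and the $\delta_k$ are independent symmetric signs. The two families depend on disjoint sets of variables. Therefore
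\begin{equation*}
  f:=\sum_{k=1}^n\eps_k\delta_k\in\mathscr{D}_{N_n}
\end{equation*}
has the required distribution.

We now write
\begin{equation*}
  f=\sum_{k,u,v}f_{k,u,v},\qquad
  f_{k,u,v}:=1_{\{u_k=u\}}1_{\{v_k=v\}}\prod_{i=1}^dr_{j_i(k,u,v)}(x_i).
\end{equation*}
By the previous paragraph and \eqref{eq:type}, the function $f_{k,u,v}$ lies in the range of $\Delta_{j(k,u,v)}$. Thus $H_s$ either keeps it or deletes it.

Fix a point $x$, and take $s\in\Sigma_n$ with $s_1=\sigma(u_*(x))$ and $s_2=\tau(v_*(x))$. For each $k$, the only term that is non-zero at $x$ is the one with $u=u_k(x)$ and $v=v_k(x)$, and its value is $\eps_k(x)\delta_k(x)$. By Lemma~\ref{lem:scales}(3) and \eqref{eq:search}, this term is kept if and only if $\eps_k(x)=\delta_k(x)=1$. Hence
\begin{equation*}
  H_sf(x)=\#\{k:\eps_k(x)=\delta_k(x)=1\}.
\end{equation*}
The right side is binomially distributed with parameters $n$ and $1/4$, and Hoeffding's inequality completes the proof.
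\end{proof}

A truncation gives a bounded example.

\begin{corollary}\label{cor:bounded}
Let $K\geq1$. For all large $n$, there is $g\in\mathscr{D}_{N_n}$ with $\abs{g}\leq1$ and
\begin{equation*}
  \Big|\Big\{\max_{s\in\Sigma_n}\abs{H_sg}>K\Big\}\Big|>1-\frac1K.
\end{equation*}
\end{corollary}

\begin{proof}
We first recall the two-parameter Rademacher--Menshov bound
\begin{equation}\label{eq:RM}
  \Big\|\max_{s\in\Sigma_n}\abs{H_sh}\Big\|_2\leq(n+2)^2\Norm{h}{2},\qquad h\in\mathscr{D}_{N_n}.
\end{equation}
The operators $H_s$, $s\in\Sigma_n$, are the rectangular partial sums of an array of mutually orthogonal projections, with at most $2^{n+1}$ rows and columns. An initial segment of the rows or columns is a disjoint union of dyadic blocks of distinct lengths, and there are $n+2$ possible lengths. For a fixed pair of lengths, the maximum over the corresponding blocks of the array is bounded by the square function, whose $L^2$ norm is at most $\Norm{h}{2}$. Summing over the pairs of lengths gives \eqref{eq:RM}.

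Let $f$ be as in Proposition~\ref{prop:core}, and put
\begin{equation*}
  h:=f1_{\{\abs{f}>n^{3/4}\}},\qquad g:=n^{-3/4}(f-h).
\end{equation*}
Since $\abs{f}\leq n$, Hoeffding's inequality gives $\Norm{h}{2}\leq\sqrt2\,ne^{-\sqrt n/4}$. So the left side of \eqref{eq:RM} tends to zero as $n\to\infty$. It follows that
\begin{equation*}
  \max_{s\in\Sigma_n}\abs{H_sg}\geq n^{-3/4}\Big(\frac n8-1\Big)
\end{equation*}
outside a set whose measure tends to zero.
\end{proof}

\section{From Haar sums to Fourier multipliers}

We replace the binary digits by trigonometric polynomials with widely separated frequencies. This is a standard device, familiar for example from Bourgain \cite{Bou}.

Fix a strictly positive Schwartz function $\psi$ on $\R^d$ whose Fourier transform is supported in $[-\frac14,\frac14]^d$ and satisfies $\Norm{\hat\psi}{1}=1$. A multiple of $\abs{\chi}^2*\abs{\chi}^2$ will do, where $\hat\chi\neq0$ is smooth and has small support. For an integer $Q\geq1$, we write
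\begin{equation*}
  Q\circ R:=(Q^{\abs{\alpha^1}}R_1,\ldots,Q^{\abs{\alpha^m}}R_m).
\end{equation*}

\begin{proposition}\label{prop:transfer}
For each $K\geq1$, there are a finite set $\mathscr{R}\subset(0,\infty)^m$ and trigonometric polynomials $P$ and $P_R$, $R\in\mathscr{R}$, such that $\abs{P}\leq1$ and
\begin{equation}\label{eq:large}
  \Big|\Big\{x\in\T^d:\max_{R\in\mathscr{R}}\abs{P_R(x)}>K\Big\}\Big|>1-\frac1K.
\end{equation}
Moreover, for all integers $Q\geq1$ and all $R\in\mathscr{R}$,
\begin{equation}\label{eq:close}
\begin{split}
  \Norm{S_{Q\circ R}[P(Q\,\cdot)]-P_R(Q\,\cdot)}{\infty}&\leq1,\\
  \Norm{T_{Q\circ R}[\psi P(Q\,\cdot)]-\psi P_R(Q\,\cdot)}{\infty}&\leq1.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Take $n$ and $g$ from Corollary~\ref{cor:bounded}, and let $N:=N_n$. We can write $g(x)=G\big((r_a(x_i))_{i,a}\big)$ with a multi-affine polynomial
\begin{equation*}
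  G(\omega)=\sum_{A\subseteq\{1,\ldots,d\}\times\{1,\ldots,N\}}c_A\prod_{(i,a)\in A}\omega_{i,a}.
\end{equation*}
We have $\abs{G}\leq1$ at the vertices of $[-1,1]^{dN}$, and hence on the whole cube.

Let $j_i(A)$ be the largest $a$ with $(i,a)\in A$, or $0$ if there is none. The Walsh function indexed by $A$ lies in the range of $\Delta_{j(A)}$. Thus, for $s\in\Sigma_n$, the function $H_sg$ is represented by the polynomial $G_s$ that retains the terms with $\alpha^\ell\cdot j(A)<s_\ell$ for all $\ell$. The open set
\begin{equation*}
  \Omega:=\Big\{\omega\in\R^{dN}:\max_{s\in\Sigma_n}\abs{G_s(\omega)}>K\Big\}
\end{equation*}
contains more than the fraction $1-1/K$ of the vertices.

Let $\varphi$ be the Fej\'er mean of order $D$ of $r_1$. It has mean zero, takes values in $[-1,1]$, and tends to $r_1$ almost everywhere as $D\to\infty$. We may therefore fix $D$ so that $(\varphi(\theta_{i,a}))_{i,a}\in\Omega$ with probability greater than $1-1/K$, when the $\theta_{i,a}$ are independent and uniform on $\T$.

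For a large integer $\Lambda$, put $\omega(x):=(\varphi(\Lambda^ax_i))_{i,a}$ and
\begin{equation*}
  P(x):=e^{2\pi i(x_1+\dots+x_d)}G(\omega(x)),\qquad
  P_R(x):=e^{2\pi i(x_1+\dots+x_d)}G_s(\omega(x)),
\end{equation*}
where $R=(\Lambda^{s_1},\ldots,\Lambda^{s_m})$ and $s\in\Sigma_n$. These $R$ form the set $\mathscr{R}$. By Weyl's criterion, the distribution of $(\Lambda^ax_i)_{i,a}$ on $\T^{dN}$ converges weakly to the uniform one as $\Lambda\to\infty$. Since $\Omega$ is open, \eqref{eq:large} holds for all large $\Lambda$.

Expanding $\varphi$, we write $P$ as a finite sum of exponentials, whose number and coefficients do not depend on $\Lambda$. A frequency $\zeta$ that comes from the term indexed by $A$ has coordinates
\begin{equation*}
  \zeta_i=1+\sum_{a:(i,a)\in A}\kappa_{i,a}\Lambda^a,\qquad \kappa_{i,a}\in\Z,\quad0<\abs{\kappa_{i,a}}\leq D.
\end{equation*}
If $\Lambda\geq4D$, then $\frac12\Lambda^{j_i(A)}\leq\abs{\zeta_i}\leq2D\Lambda^{j_i(A)}$. For $\xi\in Q\zeta+[-\frac14,\frac14]^d$, it follows that
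\begin{equation*}
  \frac{\xi^{\alpha^\ell}}{(Q\circ R)_\ell}\asymp\Lambda^{\alpha^\ell\cdot j(A)-s_\ell},
\end{equation*}
with constants independent of $\Lambda$ and $Q$. By \eqref{eq:generic}, none of the powers on the right has exponent zero.

Now let $\Lambda\to\infty$. By \eqref{eq:Phi}, $\Phi_{Q\circ R}(\xi)$ tends to $1$ if the term $A$ is retained in $G_s$, and to $0$ otherwise. The convergence is uniform in $Q$ and in the points $\xi$ considered. Summing over the finitely many exponentials, and using $\Norm{\hat\psi}{1}=1$ in the Euclidean case, we obtain \eqref{eq:close} for large $\Lambda$.
\end{proof}

\section{Divergence for continuous functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $K=1,2,\ldots$, let $P^K$ and $\mathscr{R}_K$ be given by Proposition~\ref{prop:transfer}. Choose $Q_K$ so large that all coordinates of $Q_K\circ R$, $R\in\mathscr{R}_K$, exceed $K$. We list the elements of these finite sets, in the order of increasing $K$, as a sequence $R(\nu)$. Put $f_K:=P^K(Q_K\,\cdot)$, so that $\abs{f_K}\leq1$.

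We give the argument on $\R^d$. The periodic case is the same, with $\psi$ replaced by $1$, $T$ by $S$, and all cubes by $\T^d$. Let $L\geq1$ be an integer, $I_L:=[-L,L]^d$ and $b_L:=\min_{I_L}\psi>0$. By \eqref{eq:large} and \eqref{eq:close}, for all large $K$,
\begin{equation}\label{eq:block}
  \sup_{\nu\geq L}\abs{T_{R(\nu)}(\psi f_K)}>Kb_L-1
\end{equation}
on $I_L$, apart from a set of measure at most $\abs{I_L}/K$. Since $\Norm{\psi f_K}{p}\leq\Norm{\psi}{p}$, this excludes every weak type estimate.

Let $\mathscr{U}_L$ be the set of all $f\in C(\T^d)$ such that
\begin{equation*}
  \Big|\Big\{x\in I_L:\sup_{\nu\geq L}\abs{T_{R(\nu)}(\psi f)(x)}\leq L\Big\}\Big|<\frac1L.
\end{equation*}
This set is open. Indeed, if $f\in\mathscr{U}_L$, then the inequality already holds with a maximum over finitely many $\nu$, and each map $f\mapsto T_{R(\nu)}(\psi f)$ is continuous from $C(\T^d)$ to $L^2(\R^d)$.

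It is also dense. If $f_0$ is a trigonometric polynomial, then
\begin{equation*}
  \sup_R\Norm{T_R(\psi f_0)}{\infty}\leq\Norm{\Phi}{\infty}\sum_{\zeta\in\Z^d}\abs{\hat f_0(\zeta)}<\infty.
\end{equation*}
So, given $\eta>0$, the bound \eqref{eq:block} shows that $f_0+\eta f_K\in\mathscr{U}_L$ for large $K$.

By Baire's theorem, $\bigcap_L\mathscr{U}_L$ is residual. Let $f$ belong to it, and fix $L_0$. The set of $x\in I_{L_0}$ with $\sup_{\nu\geq L_0}\abs{T_{R(\nu)}(\psi f)(x)}\leq L_0$ has measure less than $1/L$ for every $L\geq L_0$, and hence is null. Thus $\limsup_\nu\abs{T_{R(\nu)}(\psi f)}=\infty$ almost everywhere, and $\psi f$ is continuous and rapidly decreasing.
\end{proof}

\begin{remark}\label{rem:aperture}
Let $m=2$ and $\abs{\alpha^1}=\abs{\alpha^2}$. Then the ratio of the two coordinates of $Q\circ R$ does not depend on $Q$, while $Q_K$ may be as large as we like. Hence, for any function $\rho(t)\to\infty$, the sequence in Theorem~\ref{thm:main} can be chosen so that
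\begin{equation*}
  \frac1{\rho(R_1(\nu))}\leq\frac{R_1(\nu)}{R_2(\nu)}\leq\rho(R_1(\nu)).
\end{equation*}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Haar}(2)]
Given a large $N$, let $n$ be maximal with $N_n\leq N$, so that $n\gtrsim\log N$. The function $f$ of Proposition~\ref{prop:core} satisfies $\Norm{H^*f}{p}\gtrsim n$, and $\Norm{f}{p}\lesssim\sqrt n$ by Khintchine's inequality. Thus $C_p(N)\gtrsim\sqrt{\log N}$. For bounded $N$, it is enough to note that $C_p(N)\geq1$.

For the divergence, let $s(\nu)$ list $\Sigma_1,\Sigma_2,\ldots$ in turn. All coordinates of the elements of $\Sigma_n$ are at least $n$. The function $g$ of Corollary~\ref{cor:bounded} is an $L^2$ limit of continuous functions bounded by one, so the corollary also holds with a continuous $g$. A trigonometric polynomial $f_0$ satisfies $\Norm{\Delta_jf_0}{\infty}\lesssim2^{-j_1-\dots-j_d}$, and hence $\sup_s\Norm{H_sf_0}{\infty}<\infty$. The category argument above now applies to the operators $H_{s(\nu)}$.
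\end{proof}

\section{The rate of growth}

It remains to prove the upper bound in Theorem~\ref{thm:Haar}(3). We combine Burkholder's good-$\lambda$ method \cite{Bur} with the exponential inequality for dyadic martingales \cite{CWW}. The latter was applied to maximal multipliers by Grafakos, Honz\'ik and Seeger \cite{GHS}. It states that a dyadic martingale that starts at zero, and whose square function is at most $t$, has maximal function greater than $\lambda$ with probability at most $2e^{-\lambda^2/(2t^2)}$.

\begin{proof}[Proof of Theorem~\ref{thm:Haar}(3)]
We may assume that $f\in\mathscr{D}_N$ is real. It suffices to consider the $\mathscr{N}:=(2N+1)^2$ integer points $s\in[0,2N]^2$. For these, $H_sf=Z_N(s)$, where
\begin{equation*}
  Z_c(s):=\sum_{a=0}^c\Exp^1_{s_1-a}\Exp^2_{s_2-a}\Delta^3_af.
\end{equation*}
For fixed $x_1$ and $x_2$, this is a dyadic martingale in $x_3$. Its $c$th increment is bounded, for all $s$, by
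\begin{equation*}
  A_c:=M^1M^2\Delta^3_cf.
\end{equation*}
For $c\geq1$, the function $\abs{\Delta^3_cf}$ depends only on the first $c-1$ digits of $x_3$, and so does $A_c$. Let $W:=(\sum_cA_c^2)^{1/2}$. The dyadic Fefferman--Stein inequality \cite{FS} in $x_1$ and $x_2$, followed by the martingale square function estimate in $x_3$, gives
\begin{equation}\label{eq:W}
  \Norm{W}{p}\lesssim\Norm{f}{p}.
\end{equation}

Let $Z^*:=\max_{c,s}\abs{Z_c(s)}$, $\lambda>0$ and $\gamma\in(0,1]$. Let $\mu$ be the first $c$ with $\max_s\abs{Z_c(s)}>\lambda$. On the set $\{Z^*>3\lambda,\ W\leq\gamma\lambda\}$, we have $\max_s\abs{Z_\mu(s)}\leq2\lambda$. Hence, on this set, one of the $\mathscr{N}$ martingales with increments
\begin{equation*}
  1_{\{c>\mu\}}\,1_{\{A_0^2+\dots+A_c^2\leq\gamma^2\lambda^2\}}\,\big(Z_c(s)-Z_{c-1}(s)\big),\qquad c\geq1,
\end{equation*}
exceeds $\lambda$ in modulus. Both indicators are predictable, and each of these martingales has square function at most $\gamma\lambda$. Applying the exponential inequality conditionally on the first $\mu$ digits of $x_3$, we get
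\begin{equation*}
  \abs{\{Z^*>3\lambda\}}\leq2\mathscr{N}e^{-1/(2\gamma^2)}\abs{\{Z^*>\lambda\}}+\abs{\{W>\gamma\lambda\}}.
\end{equation*}

We choose $\gamma^{-2}:=2\log(4\cdot3^p\mathscr{N})$, so that the first factor on the right equals $\frac12 3^{-p}$. Integration against $p\lambda^{p-1}\,\mathrm{d}\lambda$ yields
\begin{equation*}
  \tfrac12 3^{-p}\Norm{Z^*}{p}^p\leq\gamma^{-p}\Norm{W}{p}^p.
\end{equation*}
Together with \eqref{eq:W}, this shows that $\Norm{H^*f}{p}\lesssim\sqrt{\log N}\,\Norm{f}{p}$. The two exponents are non-adjacent, so the reverse bound is contained in part (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou}
J.~Bourgain.
Some remarks on Banach spaces in which martingale difference sequences are unconditional.
\emph{Ark. Mat.}, 21:163--168, 1983.

\bibitem{Bur}
D.~L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.}, 1:19--42, 1973.

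\bibitem{Car}
A.~Carbery.
A note on the ``hyperbolic'' Bochner--Riesz means.
\emph{Proc. Amer. Math. Soc.}, 92:397--400, 1984.

\bibitem{CWW}
S.-Y.~A. Chang, J.~M. Wilson, and T.~H. Wolff.
Some weighted norm inequalities concerning the Schr\"odinger operators.
\emph{Comment. Math. Helv.}, 60:217--246, 1985.

\bibitem{CGHS}
M.~Christ, L.~Grafakos, P.~Honz\'ik, and A.~Seeger.
Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type.
\emph{Math. Z.}, 249:223--240, 2005.

\bibitem{DT}
H.~Dappa and W.~Trebels.
On maximal functions generated by Fourier multipliers.
\emph{Ark. Mat.}, 23:241--259, 1985.

\bibitem{DTU}
D.~D\~ung, V.~Temlyakov, and T.~Ullrich.
\emph{Hyperbolic cross approximation}.
Birkh\"auser, Cham, 2018.

\bibitem{EK}
A.~El-Kohen.
On hyperbolic Riesz means.
\emph{Proc. Amer. Math. Soc.}, 89:113--116, 1983.

\bibitem{Fef}
C.~Fefferman.
On the divergence of multiple Fourier series.
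\emph{Bull. Amer. Math. Soc.}, 77:191--195, 1971.

\bibitem{FS}
C.~Fefferman and E.~M. Stein.
Some maximal inequalities.
\emph{Amer. J. Math.}, 93:107--115, 1971.

\bibitem{GHS}
L.~Grafakos, P.~Honz\'ik, and A.~Seeger.
On maximal functions for Mikhlin--H\"ormander multipliers.
\emph{Adv. Math.}, 204:363--378, 2006.

\bibitem{GOPSS}
L.~Grafakos, D.~Oliveira~e Silva, M.~Pramanik, A.~Seeger, and B.~Stovall.
Some problems in harmonic analysis.
arXiv:1701.06637, 2017.

\bibitem{Hon}
P.~Honz\'ik.
Maximal Marcinkiewicz multipliers.
\emph{Ark. Mat.}, 52:135--147, 2014.

\bibitem{Kar}
G.~A. Karagulyan.
On unboundedness of maximal operators for directional Hilbert transforms.
\emph{Proc. Amer. Math. Soc.}, 135:3133--3141, 2007.

\bibitem{NU}
E.~M. Nikishin and P.~L. Ul'yanov.
On absolute and unconditional convergence.
\emph{Uspekhi Mat. Nauk}, 22(3):240--242, 1967.

\bibitem{ST}
O.~Saari and C.~Thiele.
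Lipschitz linearization of the maximal hyperbolic cross multiplier.
arXiv:1701.05093, 2017.

\bibitem{SW}
A.~Seeger and J.~Wright.
Problems on averages and lacunary maximal functions.
In \emph{Marcinkiewicz centenary volume}, Banach Center Publ. 95, pages 235--250, 2011.

\end{thebibliography}

\end{document}
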